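\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tower}{\operatorname{tower}}
\newcommand{\cls}[1]{\mathsf{#1}}

\title{Elementary Zeroness for Polynomial Recursive Sequences\\ Implies Circuit Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of rationals is polynomial recursive (polyrec) if it is a coordinate of an orbit of a polynomial map. The zeroness problem asks whether such a sequence vanishes identically. Its published complexity bounds are $\cls{PSPACE}$ from below and Ackermann from above. Clemente, Donten-Bury, Mazowiecki and Pilipczuk conjectured that an elementary number of initial terms always determines the answer.

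We show that this conjecture contains open problems from two other areas. First, any elementary algorithm for zeroness implies that the permanent has no uniform arithmetic circuits of quasi-polynomial size and formal degree, and the same holds for much larger size bounds. Indeed, such circuits would make zeroness $\cls{TOWER}$-hard. Second, the conjecture implies the uniform boundedness of $\ell$-primary torsion on abelian varieties of any fixed dimension over number fields of any fixed degree.

We do not settle the conjecture. In the opposite direction, we derive it from a bound on the rational zero sets of small circuits, which is a multivariate form of a question of Strassen.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many sequences of numbers are defined by updating a few variables in a loop. For example, let
\[
a_0=3,\quad b_0=1,\qquad a_{n+1}=(a_n-1)^2+1,\quad b_{n+1}=a_nb_n .
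\]
Then $a_n$ is the $n$th Fermat number and $b_n$ is the product of the earlier ones. Sequences defined by such polynomial updates are called \emph{polynomial recursive}, or \emph{polyrec}~\cite{CMPPS}. The number of variables is the \emph{dimension} of the definition, and the largest degree of an update is its \emph{degree}. Polyrec sequences are the outputs of polynomial automata over a one-letter alphabet.

To verify an identity such as $a_n-b_n-2=0$ is to solve an instance of the \emph{zeroness problem}. The obvious method is to compute many terms and accept if all of them vanish. Its cost depends on how late the first nonzero term can appear. We call the index of that term the \emph{delay} of the sequence. For linear updates the delay is smaller than the dimension. For polynomial updates, ascending chains of ideals give an Ackermannian bound~\cite{BDSW}. Clemente, Donten-Bury, Mazowiecki and Pilipczuk~\cite{CDMP} proved that zeroness is $\cls{PSPACE}$-hard and proposed the following.

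\begin{conjecture}[\cite{CDMP}]\label{conj}
The delay of a nonzero polyrec sequence over $\Q$ with dimension and degree at most $N$ is bounded by an elementary function of $N$.
\end{conjecture}

This would make zeroness elementary. The route suggested in~\cite{CDMP} is to replace the system by a single recurrence $u_{n+m}=R(u_n,\dots,u_{n+m-1})$, where $R$ is a rational function defined along the whole sequence. Such a recurrence bounds the delay by $m$.

\subparagraph*{Our results}
Conjecture~\ref{conj} looks modest, since a tower of exponentials of any fixed height would do. Our main result shows that every elementary upper bound for zeroness, by whatever algorithm, yields a lower bound for arithmetic circuits of unrestricted depth.

Roughly, a function $S$ is \emph{slow} if each of its iterates is eventually below $2^n$. Examples are $2^{(\log n)^c}$ and $2^{2^{(\log\log n)^c}}$ for $c\geq2$, suitably rounded. \emph{Uniform circuits of size $S$} are constant-free arithmetic circuits of size and formal degree at most $S(n)$ that can be printed in space $O(\log S(n))$. Precise definitions are in Section~\ref{sec:prelim}.

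\begin{theorem}\label{thm:main}
Suppose that the permanent has uniform circuits of size $S$ for some slow $S$. Then zeroness for polyrec sequences over $\Q$ is $\cls{TOWER}$-hard. Moreover, for every $h\geq1$ there is a nonzero integer polyrec sequence of dimension $O(h)$ and degree at most $3$ whose delay is at least $\tower(h)$.
\end{theorem}

Uniformity can be traded for a Boolean alternative. Here $\cls{EXP}^{\cls{PH}}$ is time $2^{n^{O(1)}}$ with an oracle from the polynomial hierarchy.

\begin{corollary}\label{cor:lower}
Suppose that zeroness for polyrec sequences over $\Q$ is decidable in elementary time. Then:
\begin{enumerate}
\item[(a)] the permanent has no uniform circuits of size $S$, for any slow $S$;
\item[(b)] $\cls{PSPACE}\neq\cls{EXP}^{\cls{PH}}$, or the permanent has no constant-free circuits of quasi-polynomial size and formal degree, uniform or not.
\end{enumerate}
\end{corollary}

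The proof rests on one observation. A polyrec system can simulate a program that branches on values known to be $0$ or $1$, but it has no test for zero. A polynomial that vanishes at $1,\dots,B$ and equals $1$ at $0$ supplies this test for counters bounded by $B$. Such counters can drive a Turing machine with space about $\log B$. If the permanent is easy, this machine can direct the evaluation of a similar polynomial for a far larger $B$, using only a constant number of new variables. Repeating the step produces a tower.

Conjecture~\ref{conj} says more than that zeroness is elementary, because its bound ignores the size of the coefficients. This has an arithmetic consequence.

\begin{theorem}\label{thm:torsion}
Suppose that Conjecture~\ref{conj} holds. Then for all $g,d\geq1$ and every prime $\ell$ there is an $n$ such that no abelian variety of dimension $g$ over a number field $K$ of degree $d$ has a $K$-rational point of order $\ell^n$.
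\end{theorem}

Both theorems obtain long delays from small circuits with very many rational zeros. Our last result shows that long delays have no other source. Consider a circuit of size at most $s$ with $k$ variables, arbitrary rational constants and any number of outputs. The common zeros of the outputs form a closed subset of $\Q^k$ in the Zariski topology. Let $\nu(k,s)$ be the supremum of the number of irreducible components of such sets.

\begin{theorem}\label{thm:converse}
Suppose that $\nu(k,s)\leq 2^{(\log s)^{e(k)}}$ for all $k\geq 1$ and $s\geq4$, where $e$ is an elementary function. Then Conjecture~\ref{conj} holds.
\end{theorem}

For $k=1$ one is counting rational roots, and Strassen asked whether their number is polynomial in $s$ (see~\cite{Strassen,Bur01}). The hypothesis for all $k$ is ours, and it is strong. For instance, it includes a uniform bound on the number of rational points of smooth plane quartics. We prove neither this hypothesis nor Conjecture~\ref{conj}, and the exact complexity of zeroness over $\Q$ remains open.

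\subparagraph*{Related work}
For alphabets with two letters, zeroness of polynomial automata is Ackermann-complete~\cite{BDSW}. Novikov and Yakovenko~\cite{NY} obtained a tower bound on the delay for maps that preserve dimensions of subvarieties. The proof of Theorem~\ref{thm:converse} adapts their idea of counting components one dimension at a time. Bell and Sun~\cite{BS} give an identity test for sequences defined by rational maps, without a general complexity bound.

Kabanets and Impagliazzo~\cite{KI} showed that derandomising polynomial identity testing implies circuit lower bounds. Corollary~\ref{cor:lower}(b) is modelled on their theorem, but its algorithmic hypothesis allows any elementary running time. The closest precursor of Theorem~\ref{thm:main} is due to B\"urgisser~\cite{Bur09}. He proved that small circuits for the permanent give small circuits for $\prod_{j\leq M}(x-j)$, contradicting the $\tau$-conjecture of Shub and Smale~\cite{SS}. Section~\ref{sec:permanent} is a uniform, bounded-width version of his argument. The new step is to iterate it inside one polynomial map. Building zero tests level by level goes back to Lipton's lower bound for Petri nets~\cite{Lipton}.

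Allender~\cite{Allender} ruled out uniform threshold circuits of slow size for the permanent when the depth is constant. Koiran and Perifel~\cite{KP} treated polynomial size and depth $o(\log\log n)$. The recently announced proof of $\cls{VP}\neq\cls{VNP}$, as quoted in~\cite{vBP,Nullsack}, gives the nonuniform lower bound $\exp(\Omega((\log n/\log\log n)^2))$. These results do not exclude uniform circuits of size $2^{(\log n)^3}$, and to our knowledge both conclusions of Corollary~\ref{cor:lower} are open.

For elliptic curves, the conclusion of Theorem~\ref{thm:torsion} is due to Manin~\cite{Manin} over a fixed field and follows in general from Merel's theorem~\cite{Merel}. Cadoret and Tamagawa~\cite{CT} treated one-parameter families of abelian varieties; see also~\cite{JSX}. Recent work gives uniform torsion bounds over function fields~\cite{LY} and conditional ones over number fields~\cite{GG}. To our knowledge the conclusion is open for every $g\geq2$. Cheng~\cite{Cheng} related torsion of elliptic curves to roots of small circuits.

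\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We put $\tower(0)=1$ and $\tower(h+1)=2^{\tower(h)}$. A bound is \emph{elementary} if it is at most a fixed iterate of $n\mapsto2^n$. The class $\cls{TOWER}$ consists of the problems decidable in time $\tower(e(n))$ for an elementary $e$. Hardness refers to reductions in elementary time, and no $\cls{TOWER}$-hard problem is elementary~\cite{Schmitz}.

Let $\F$ be a field of characteristic $0$. A sequence $\bu$ over $\F$ is \emph{polyrec} of dimension $k$ and degree $D$ if $u_n$ is the first coordinate of $f^n(v)$, where $v\in\F^k$ and $f\colon\F^k\to\F^k$ is a polynomial map of degree $D$. The input of the zeroness problem is the pair $(f,v)$. The maps in our reductions have degree at most $3$, so it does not matter whether they are given by circuits or by lists of monomials.

A \emph{circuit} has leaves labelled by variables or constants, and binary gates $+$ and $\times$. Its \emph{size} is the number of nodes. It is \emph{constant-free} if its constants lie in $\{-1,0,1\}$. Every leaf has \emph{formal degree} $1$. An addition gate takes the maximum of the formal degrees of its arguments, and a multiplication gate takes their sum. The formal degree of the circuit is the maximum over all nodes. The permanent is $\per_n=\sum_{\pi\in \mathrm{Sym}(n)}\prod_i X_{i,\pi(i)}$.

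Turing machines have a read-only input and a write-only output, and space refers to the work tapes.

\begin{definition}\label{def:slow}
A nondecreasing function $S\colon\N\to\N$ is \emph{slow} if
\begin{enumerate}
\item[(i)] $S(n)\geq 2^{\lceil\log(n+2)\rceil^2}$ for all $n$;
\item[(ii)] the map $1^n\mapsto1^{S(n)}$ is computable in space $O(\log S(n))$;
\item[(iii)] every iterate $S\circ\dots\circ S$ is at most $2^n$ for all sufficiently large $n$.
\end{enumerate}
The permanent has \emph{uniform circuits of size $S$} if some machine, given $1^n$ and using space $O(\log S(n))$, prints a constant-free circuit for $\per_n$ of size and formal degree at most $S(n)$.
\end{definition}

Condition (i) is a normalisation, since $S$ is used only as an upper bound.

\section{Programs and zero tests}\label{sec:programs}

In this section we translate programs into polyrec sequences, and then show how a polynomial with many integer roots lets a short program count very far.

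\subsection{From programs to sequences}

A \emph{program} over $\F$ has finitely many registers, initially $0$, and a numbered list of instructions of the forms
\[
x:=c\quad(c\in\F),\qquad x:=y\circ z\quad(\circ\in\{+,-,\times,/\}),\qquad \textbf{if }x\textbf{ goto }j .
\]
The list ends with a single instruction \textbf{halt}. A conditional jump is taken if $x=1$ and is not taken if $x=0$. A finite or infinite run is \emph{legal} if it never divides by zero and every conditional jump sees $0$ or $1$.

\begin{lemma}\label{lem:compile}
Consider a program with $m$ instructions whose run is legal. There is a polyrec sequence $\bu$ of dimension at most $4m+1$ and degree at most $3$ such that $u_n\neq0$ exactly when the program reaches \textbf{halt} within $n$ steps. If the program uses only the constants $0$ and $1$, then the system has integer coefficients and initial values, and it can be computed in polynomial time.
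\end{lemma}

\begin{proof}
Write a configuration as $\sigma=(c,x)$. Here $x$ lists the at most $3m$ registers, and $c$ is the $j$th unit vector $\mathbf e_j\in\F^m$ when the current instruction is $j$. Let $d_j(x)$ be the divisor if instruction $j$ is a division, and let $d_j(x)=1$ otherwise.

The configuration after instruction $j$ is $F_j(x)/d_j(x)$, where $F_j$ is a vector of polynomials of degree at most $2$. This is clear for assignments. For a jump to $j'$ conditional on $x_i$, the new control vector is $x_i\mathbf e_{j'}+(1-x_i)\mathbf e_{j+1}$. We let \textbf{halt} leave the configuration unchanged. Thus the successor of $\sigma$ in a legal run is
\[
\sigma'=\frac{F(\sigma)}{d(\sigma)},\qquad\text{where } F=\sum_jc_jF_j(x),\quad d=\sum_jc_jd_j(x),\quad d(\sigma)\neq0 .
\]
The map $(t,v)\mapsto\bigl(t^3d(v/t),\,t^3F(v/t)\bigr)$ is polynomial of degree at most $3$. For $t\neq0$ it sends $(t,t\sigma)$ to $(t',t'\sigma')$, where $t'=t^3d(\sigma)\neq0$. Start it at $(1,\sigma_0)$, where $\sigma_0$ is the initial configuration, and let $\bu$ be the coordinate corresponding to $c_m$.
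\end{proof}

We use nonrecursive subroutines freely. Each subroutine has its own working registers, which it initialises on entry. Each call site has a flag that is $1$ during the call and $0$ otherwise, and the subroutine returns by testing the flags of its call sites. Hence its code is written only once, and each call site costs $O(1)$ instructions.

\subsection{Enlarging the range of a zero test}

Now let $\F=\Q$. A \emph{zero test of range $B$} is a subroutine that runs legally on every argument $x\in\{0,1,\dots,B\}$, and returns $1$ if $x=0$ and $0$ otherwise.

A \emph{counter program} may also use \emph{counters}. These hold natural numbers, and they can be incremented, decremented when positive, and tested for zero. The \emph{range} of a run is the largest value taken by a counter. We use two facts.
\begin{itemize}
\item A zero test of range $B$ lets an ordinary program simulate a run of range at most $B$, with a constant factor more instructions. If $B$ is stored in a register, the simulation can also detect an attempt to exceed $B$: before incrementing $c$, it tests $B-c$.
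\item A fixed Turing machine using $s$ cells can be simulated by a fixed counter program with range $2^{O(s)}$, by storing each half of each tape as a number~\cite{FMR}. A read-only input $1^n$ needs only counters of range $n+O(1)$.
\end{itemize}

\begin{definition}\label{def:generator}
A \emph{generator} is a counter program that uses only the constants $0$ and $1$, does not divide, branches only on counters, and behaves as follows. Given $n$ in a counter and $x$ in a register, it halts with $Q_n(x)$ in a register, where $Q_n\in\Z[x]$ satisfies
\[
Q_n(0)\neq0,\qquad Q_n(1)=Q_n(2)=\dots=Q_n(2^n)=0 .
\]
The range of this run does not depend on $x$. We denote it by $\rho(n)$, so $\rho(n)\geq n$.
\end{definition}

Multiplying the $2^n$ linear factors one by one gives a generator of range about $2^n$. The next proposition describes what happens if a half-exponential range suffices.

\begin{proposition}\label{prop:amplify}
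Suppose that there are a generator and a nondecreasing function $R\colon\N\to\N$ such that $\rho(n+1)\leq R(n)$ for all $n$, and $R(R(n))\leq2^n$ for all large $n$. Then both conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Fix $n_0\geq1$ such that $R(R(n))\leq2^n$ for all $n\geq n_0$. Define
\[
B_i=2^{n_i},\qquad n_{i+1}=\min\{n:\rho(n+1)>B_i\}.
\]
The minimum exists because $\rho(n+1)\geq n+1$. If $n_i\geq n_0$, then
\[
R(n_{i+1})\geq\rho(n_{i+1}+1)>2^{n_i}\geq R(R(n_i)).
\]
Since $R$ is nondecreasing, $n_{i+1}>R(n_i)>n_i$. By induction these inequalities hold for all $i$. In particular $n_{i+1}\geq1$, so minimality gives
\begin{equation}\label{eq:fits}
n_{i+1}\leq\rho(n_{i+1})\leq B_i .
\end{equation}
Also $n_{i+2}>R(n_{i+1})>2^{n_i}$, and therefore $B_{2h}\geq\tower(h)$.

We construct subroutines $I_i$ and $Z_i$, each with $O(1)$ instructions and with constants $0$ and $1$ only. After $I_0,\dots,I_i$ have been run once in this order, $n_i$ and $B_i$ are stored in dedicated registers and $Z_i$ is a zero test of range $B_i$.

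The subroutine $I_0$ builds the fixed numbers $n_0$ and $B_0$, and $Z_0$ returns $\prod_{j=1}^{B_0}(1-x/j)$. At level $i+1$, all counters are simulated using $Z_i$.
\begin{itemize}
\item For $n=0,1,\dots$, the subroutine $I_{i+1}$ runs the generator on $(n+1,0)$. It stops as soon as some counter, possibly the input counter, would exceed $B_i$. The current value of $n$ is then $n_{i+1}$. It stores this value and computes $B_{i+1}$ by $n_{i+1}$ doublings.
\item On argument $x$, the subroutine $Z_{i+1}$ runs the generator on $(n_{i+1},x)$ and on $(n_{i+1},0)$. It returns $Q_{n_{i+1}}(x)/Q_{n_{i+1}}(0)$.
\end{itemize}
By~\eqref{eq:fits} and the overflow check, $Z_i$ is called only within its range. Hence all these runs are legal, and $Z_{i+1}$ is a zero test of range $B_{i+1}$.

Consider the program that runs $I_0,\dots,I_{2h}$, counts down from $B_{2h}$ using $Z_{2h}$, and halts. It has $O(h)$ instructions and takes at least $\tower(h)$ steps. Lemma~\ref{lem:compile} turns it into a sequence with the required delay.

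For hardness, let $L\in\cls{TOWER}$. Given a word $w$, build a counter program with $O(|w|+1)$ instructions that writes $w$ and simulates a machine deciding $L$. It halts if $w\notin L$ and enters an idle loop otherwise. Its range is at most $\tower(h)$, for an elementary $h$ that we can compute from $|w|$. Precede it by $I_0,\dots,I_{2h}$, simulate its counters using $Z_{2h}$, and apply Lemma~\ref{lem:compile}. This takes elementary time, and the resulting sequence is zero exactly when $w\in L$.
\end{proof}

\section{The permanent}\label{sec:permanent}

In this section we prove Theorem~\ref{thm:main} by constructing a generator. Until the end of Section~\ref{sec:generator}, assume that the permanent has uniform circuits of size $S$, where $S$ is slow.

Call a function \emph{moderate} if it is bounded by an iterate of $S$. By Definition~\ref{def:slow}(i), moderate functions include the polynomials. They are closed under sums, products, composition, and the operation $r\mapsto2^{(\log r)^c}$ for fixed $c$.

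Call a function on words \emph{easy} if it is computable in space $O(\log r(n))$, where $r$ is moderate and $n$ is the input length. Its running time and output length are then moderate. Functions computable in polylogarithmic space are easy. A composition of easy functions is easy, since intermediate symbols can be recomputed on demand. In particular, $1^n\mapsto1^{r(n)}$ is easy for every iterate $r$ of $S$.

\subsection{Evaluation with three registers}

A generator has a fixed number of registers, so it cannot store the values of all gates of a circuit. The next lemma combines depth reduction in the style of~\cite{Hyafil,VSBR} with the construction of Ben-Or and Cleve~\cite{BC}. We include a proof because we need the space bound.

\begin{lemma}\label{lem:width}
There is an algorithm that uses polylogarithmic space and does the following. Its input is a number $D$ in unary and a constant-free circuit of formal degree at most $D$ computing a polynomial $P$. It prints a list of instructions
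\[
r_a:=r_a\pm\lambda\,r_b\qquad(a,b\in\{1,2,3\},\ a\neq b),
\]
where each $\lambda$ is a variable of $P$ or one of $-1,0,1$. Over any commutative ring, the total effect of the list is $r_1:=r_1+P\,r_2$.
\end{lemma}

\begin{proof}
Let the circuit have $s$ nodes and variables $X$. We first reduce its depth. Multiply every leaf by a new variable $t$. The value of each node becomes a polynomial in $t$ of degree at most $D$ with zero constant term. Let $\gamma\in\Lambda^s$ be the vector of these values, where $\Lambda=\Z[X][t]/(t^{D+1})$. Then $P$ is the sum of the coefficients of $t^0,\dots,t^D$ in the output entry of $\gamma$.

The equations of the nodes have the form $\gamma=\Phi(\gamma)$, where $\Phi$ has degree at most $2$. Let $\Phi_2$ be its homogeneous quadratic part and $J(y)$ its Jacobian matrix at $y$. The circuit is acyclic, so $J(y)^s=0$ and
\[
(I-J(y))^{-1}=\prod_{0\leq i<\lceil\log s\rceil}\bigl(I+J(y)^{2^i}\bigr).
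\]
Apply Newton's iteration $y'=y+(I-J(y))^{-1}(\Phi(y)-y)$, starting at $y=0$. The expansion $\gamma=\Phi(y)+J(y)(\gamma-y)+\Phi_2(\gamma-y)$ gives
\[
\gamma-y'=(I-J(y))^{-1}\,\Phi_2(\gamma-y).
\]
So after $i$ steps the error is divisible by $t^{2^i}$, and after $\lceil\log(D+1)\rceil$ steps it is zero.

Represent elements of $\Lambda$ by their $D+1$ coefficients, and compute all sums by balanced trees. We obtain a constant-free circuit for $P$ of size polynomial in $s+D$ and depth $O(\log^4(s+D))$. It consists of matrix products and convolutions in a fixed pattern, so it can be constructed in logarithmic space.

Next, for each node of the new circuit with value $G$, each sign $\varepsilon$ and all $a\neq b$, we define a list with total effect $r_a:=r_a+\varepsilon Gr_b$. A leaf needs one instruction. For a sum, concatenate the lists of the two arguments. For a product $G=G'G''$, let $c$ be the third index and concatenate the lists for
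\[
r_a:=r_a-\varepsilon G'r_c,\qquad r_c:=r_c+G''r_b,\qquad r_a:=r_a+\varepsilon G'r_c,\qquad r_c:=r_c-G''r_b .
\]
The recursion has polylogarithmic depth and stores $O(\log(s+D))$ bits per level.
\end{proof}

\subsection{Sums over the Boolean cube}

We also need a form of Valiant's completeness theorem~\cite{ValiantC} in which the matrix is explicit. Allowing finitely many algebraic constants makes the proof short.

\begin{lemma}\label{lem:sum}
For every $K\geq1$ there are algebraic numbers $\theta_1,\dots,\theta_K$ with the following property. Let
\[
L_j(e)=l_{j0}+\sum_{i=1}^m l_{ji}e_i\qquad(1\leq j\leq p)
\]
be affine forms with coefficients in $\Z[x]$, such that each $e_i$ occurs in at most $K$ of them. Define a square matrix $A$ whose columns are indexed by the numbers $1,\dots,p$ and the pairs $(i,b)$ with $1\leq i\leq m$ and $1\leq b\leq K$. For $j\leq p$, row $j$ has $l_{j0}$ in column $j$, has $l_{ji}\theta_b$ in column $(i,b)$, and is zero elsewhere. The other $mK$ rows consist of ones. Then
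\[
\per(A)=\frac{(mK)!}{2^m}\sum_{e\in\{0,1\}^m}\prod_{j=1}^pL_j(e).
\]
\end{lemma}

\begin{proof}
Let $\mu_0=1$ and $\mu_a=1/2$ for $a\geq1$. These are the moments of a uniformly random bit. Choose the $\theta_b$ so that
\begin{equation}\label{eq:theta}
\prod_{b=1}^K(1+\theta_bt)=\sum_{a=0}^K\mu_a\frac{t^a}{a!}.
\end{equation}
For a map $\varphi\colon\{1,\dots,p\}\to\{0,\dots,m\}$, write $a_i=|\varphi^{-1}(i)|$. Expanding the product, the average of $\prod_jL_j(e)$ over the cube is
\begin{equation}\label{eq:average}
\sum_\varphi\ \prod_{j=1}^pl_{j,\varphi(j)}\prod_{i=1}^m\mu_{a_i}.
\end{equation}
Only maps with $a_1,\dots,a_m\leq K$ contribute.

On the other hand, $\per(A)/(mK)!$ is the sum, over all injective assignments of columns to the first $p$ rows, of the product of the chosen entries. An assignment with nonzero product determines a map $\varphi$: put $\varphi(j)=0$ if row $j$ takes column $j$, and $\varphi(j)=i$ if it takes a column $(i,b)$. Fix $\varphi$ and $i\geq1$. Summing the product of the $\theta_b$ over all injective choices for the rows in $\varphi^{-1}(i)$ gives $a_i!$ times the coefficient of $t^{a_i}$ in~\eqref{eq:theta}, which is $\mu_{a_i}$. So the total is again~\eqref{eq:average}.
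\end{proof}

\subsection{The generator}\label{sec:generator}

The \emph{counting hierarchy} $\cls{CH}$ is the closure of $\cls P$ under majority quantification. This operation turns a language $L'$ and a polynomial $p$ into the language of all $w$ such that $(w,y)\in L'$ for more than half of the words $y\in\{0,1\}^{p(|w|)}$. Let $\sigma_j$ denote the $j$th elementary symmetric polynomial.

\begin{lemma}[B\"urgisser {\cite[Section 3]{Bur09}}]\label{lem:burgisser}
The following problem is in $\cls{CH}$: given $M$, $j\leq M$ and $b$ in binary, decide whether the $b$th binary digit of $\sigma_j(1,2,\dots,M)$ is $1$.
\end{lemma}

\begin{lemma}\label{lem:ch}
Under our assumption on the permanent, every language in $\cls{CH}$ is decidable in moderate time.
\end{lemma}

\begin{proof}
The permanent of an $m\times m$ matrix of zeros and ones is less than $2^{m^2}$. We can compute it in moderate time by printing the circuit for $\per_m$ and evaluating it modulo $2^{m^2}$. This problem is $\#\cls P$-complete~\cite{ValiantP}, so every function in $\#\cls P$ is computable in moderate time.

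Suppose that $L'$ is decidable in moderate time. After $w$ is padded to a suitable moderate length, the number of $y\in\{0,1\}^{p(|w|)}$ with $(w,y)\in L'$ is a $\#\cls P$ function of the padded word. Hence majority quantification preserves decidability in moderate time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=2^n$ and
\[
P_n(x)=\prod_{j=1}^M(j-x)=\sum_{a=0}^M\sigma_{M-a}(1,\dots,M)\,(-x)^a .
\]
We construct a generator of moderate range for which $Q_n$ is a nonzero constant multiple of $P_n$.

\emph{A sum over bits.} Each $\sigma_{M-a}(1,\dots,M)$ is at most $(M+1)!\leq2^{M^2}$. Let $\beta_n(a,b)$ be its $b$th binary digit, and put $\beta_n(a,b)=0$ for $a>M$. Write $a$ and $b$ with binary digits $a_0,\dots,a_{2n}$ and $b_0,\dots,b_{2n}$. With $y_i=(-x)^{2^i}$ and $z_i=2^{2^i}$, we have
\begin{equation}\label{eq:bits}
P_n(x)=\sum_{a,b}\beta_n(a,b)\prod_{i=0}^{2n}\bigl(1+(y_i-1)a_i\bigr)\bigl(1+(z_i-1)b_i\bigr).
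\end{equation}
By Lemmas~\ref{lem:burgisser} and~\ref{lem:ch}, $\beta_n(a,b)$ is computable in time bounded by an iterate of $S$ at $n$. The usual tableau construction therefore gives an easy function that maps $1^n$ to a Boolean circuit for $\beta_n$. We may take this circuit to consist of NAND gates, with fan-out bounded independently of $n$.

\emph{A permanent.} Introduce a Boolean variable for every gate. Consider a gate with variable $w$ and arguments $w',w''$, and put $t=w'+w''+2w$. On Boolean values,
\[
t(t-1)(4-t)(5-t)=\begin{cases}12&\text{if }w=\mathrm{NAND}(w',w''),\\0&\text{otherwise.}\end{cases}
\]
In~\eqref{eq:bits}, replace $\beta_n(a,b)$ by the variable of the output gate times the product of these expressions over all gates. Sum over the gate variables as well. The result is $P_n$ times a power of $12$. It is a sum of products of affine forms, and each variable occurs in at most $K$ forms, for some $K$ independent of $n$.

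Let $A$ be the matrix given by Lemma~\ref{lem:sum}. Let $\mathcal O$ be the ring of integers of $\Q(\theta_1,\dots,\theta_K)$, and fix an integer $q\geq1$ such that all $q\theta_b$ lie in $\mathcal O$. Neither $\mathcal O$ nor $q$ depends on $n$. Put $Q_n=\per(qA)$. This is a nonzero rational multiple of $P_n$ with coefficients in $\mathcal O$, so it lies in $\Z[x]$.

Every entry of $qA$ has the form $\alpha+\alpha'y_i$ or $\alpha+\alpha'z_i$, with $\alpha,\alpha'$ in a fixed finite subset of $\mathcal O$. The description of $qA$ in this form is an easy function of $1^n$. In particular, the order $N$ of the matrix is moderate.

\emph{A fixed number of registers.} Apply Lemma~\ref{lem:width} to the uniform circuit for $\per_N$, with $D=S(N)$, and substitute the entries of $qA$ for the variables. Started at $(r_1,r_2,r_3)=(0,1,0)$, the resulting list leaves $Q_n(x)$ in $r_1$. Before each instruction, recompute the entry it needs from $-x$ or $2$ by at most $2n$ squarings.

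Represent elements of $\mathcal O[x]$ by their coordinates in a fixed $\Z$-basis of $\mathcal O$ that contains $1$. Each ring operation then becomes a fixed list of assignments without division. The fixed integer constants involved can be built from $1$. Altogether, we have an easy function that maps $1^n$ to a list of assignments computing $Q_n(x)$. These assignments use a fixed set of registers, so they come from a fixed finite alphabet.

The generator simulates the machine for this easy function on its counters, and executes each assignment as it is printed. Its range $\rho$ is moderate. Hence $\rho(n+1)\leq R(n)$ for some iterate $R$ of $S$. By Definition~\ref{def:slow}(iii), $R(R(n))\leq2^n$ for large $n$, and Proposition~\ref{prop:amplify} applies.
\end{proof}

\subsection{Nonuniform circuits}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Part (a) is immediate from Theorem~\ref{thm:main}. For (b), suppose that $\cls{PSPACE}=\cls{EXP}^{\cls{PH}}$. Suppose also that each $\per_n$ has a constant-free circuit of size and formal degree at most $S_c(n)=2^{\lceil\log(n+2)\rceil^c}$. Let $C_n$ be the lexicographically first such circuit.

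As observed in~\cite{KI}, checking that a circuit computes $\per_n$ reduces to identity testing. Substituting a block diagonal matrix with blocks $X$ and $I_{n-i}$ gives a candidate circuit for $\per_i(X)$. One checks that the first candidate is $X_{11}$, and that consecutive candidates satisfy the Laplace expansion. So this property is in $\cls{coNP}$. The bounds on size and formal degree can be checked in polynomial time.

A prefix search with an oracle in $\cls{PH}$ therefore finds $C_n$ in time polynomial in $S_c(n)$. Hence computing the $i$th bit of $C_n$ from $n$ and $i$ in binary is a problem in $\cls{EXP}^{\cls{PH}}=\cls{PSPACE}$. So $C_n$ can be printed in space polylogarithmic in $n$. The permanent then has uniform circuits of size $S_{c'}$ for some $c'\geq2$. Since $S_{c'}$ is slow, this contradicts~(a).
\end{proof}

\section{Torsion points}\label{sec:torsion}

In this section the counters are cyclic groups of torsion points, and the programs may use arbitrary constants. We deduce Theorem~\ref{thm:torsion} from the following statement.

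\begin{proposition}\label{prop:torsion}
Fix a field $\F$ of characteristic $0$, a prime $\ell$ and $g\geq1$. Suppose that for every $n$ some abelian variety over $\F$ of dimension at most $g$ has an $\F$-rational point of order $\ell^n$. Then for every $h\geq1$ there is a nonzero polyrec sequence over $\F$ of dimension $O(h)$ and degree at most $3$ whose delay is at least $\tower(h)$.
\end{proposition}

We first show that the group operations we need take a bounded number of instructions.

\begin{lemma}\label{lem:coordinates}
Let $A$ be an abelian variety over $\F$ of dimension at most $g$, let $G\subseteq A(\F)$ be a finite subgroup, and let $r=6^{8g}$. One can identify $G$ with a subset of $\F^r$ so that multiplication by $\ell$ and every translation by an element of $G$ are given by rational functions of degree at most $\ell^2+1$, with denominators that do not vanish on $G$.
\end{lemma}

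\begin{proof}
By Zarhin's trick, $A'=(A\times A^\vee)^4$ has a principal polarisation $\lambda$ over $\F$~\cite[\S16]{Milne}. View $G$ as a subgroup of $A'(\F)$. Pulling back the Poincar\'e bundle along $(\mathrm{id},\lambda)$ gives an ample line bundle $L$ over $\F$ that induces $2\lambda$. By the Riemann--Roch theorem, the space of sections of $H=L^3$ has dimension $6^{\dim A'}\leq r$.

We use two classical facts about the cube of an ample line bundle on an abelian variety. It is very ample~\cite[\S17]{Mumford}, and for every $e\geq1$ each section of its $e$th power is a form of degree $e$ in its sections~\cite{Koizumi}. Both properties descend from the algebraic closure to $\F$.

Since $\F$ is infinite and $G$ is finite, the sections of $H$ have a basis $X_0,X_1,\dots$ such that $X_0$ vanishes nowhere on $G$. The functions $X_i/X_0$, padded with zeros, identify $G$ with a subset of $\F^r$.

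Let $\psi$ be one of the maps in the statement, and let $e=\ell^2+1$. The bundle $\psi^*L$ is algebraically equivalent to $L$ or to $L^{\ell^2}$. Hence $L^e\otimes\psi^*L^{-1}$ is ample, and its cube $H^e\otimes\psi^*H^{-1}$ is very ample. Choose a section $\xi$ of this cube over $\F$ that vanishes nowhere on $G$. Each $\xi\cdot\psi^*X_i$ is a section of $H^e$, so it equals a form $F_i(X_0,X_1,\dots)$ of degree $e$. Since $\psi(G)\subseteq G$, the form $F_0$ vanishes nowhere on $G$. Finally, $(X_i/X_0)\circ\psi=F_i/F_0$ on $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
Put $M_0=1$ and $M_{i+1}=\ell^{M_i}$, so that $M_h\geq\tower(h)$. For each $i$, choose a rational point $P_i$ of order $M_i$ on an abelian variety of dimension at most $g$. Represent the group $G_i=\langle P_i\rangle$ as in Lemma~\ref{lem:coordinates}, and write $O$ for its neutral element.

For $i\geq1$, the group $G_i$ has $\ell-1$ elements of order $\ell$. Let $\varphi_i$ be a product of $\ell-1$ affine forms on $\F^r$ that vanishes at these elements and satisfies $\varphi_i(O)=1$. If $Q\in G_{i+1}$ and $Q\neq O$, then $\ell^jQ$ has order $\ell$ for some $j<M_i$. Therefore
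\begin{equation}\label{eq:indicator}
\prod_{j=0}^{M_i-1}\varphi_{i+1}(\ell^jQ)=\begin{cases}1&\text{if }Q=O,\\0&\text{otherwise.}\end{cases}
\end{equation}

We define subroutines $Z_i$ that take an element of $G_i$, and return $1$ if it is $O$ and $0$ otherwise. The subroutine $Z_0$ always returns $1$. On argument $Q$, the subroutine $Z_{i+1}$ is
\[
\begin{array}{l}
y:=1;\quad T:=O\in G_i;\\[2pt]
\textbf{repeat}\quad y:=y\cdot\varphi_{i+1}(Q);\quad Q:=\ell Q;\quad T:=T+P_i\quad\textbf{until }Z_i(T);\\[2pt]
\textbf{return }y .
\end{array}
\]
By induction the loop runs exactly $M_i$ times, so the result is correct by~\eqref{eq:indicator}. By Lemma~\ref{lem:coordinates}, the run is legal and the number of instructions is bounded in terms of $g$ and $\ell$.

The main program starts at $O\in G_h$ and adds $P_h$ repeatedly until $Z_h$ reports a return to $O$. It has $O(h)$ instructions and halts after at least $M_h$ steps. Apply Lemma~\ref{lem:compile}.
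\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Suppose that the conclusion fails for $g$, $d$ and $\ell$. If $A$ has dimension $g$ over a number field $K$ of degree $d$, then its Weil restriction is an abelian variety of dimension $gd$ over $\Q$ whose group of rational points is $A(K)$. So Proposition~\ref{prop:torsion} applies with $\F=\Q$ and dimension bound $gd$. The resulting delays are not elementary in the dimension, which contradicts Conjecture~\ref{conj}.
\end{proof}

The hypothesis of Proposition~\ref{prop:torsion} holds over every $\Q_p$. On the Tate curve with group of points $\Q_p^\times/q^{\Z}$, where $q=p^{\ell^n}$, the class of $p$ has order $\ell^n$. Hence Conjecture~\ref{conj} cannot be proved by an argument that is valid for arbitrary $p$-adic coefficients.

\section{Rational zeros of circuits}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse}. We work in $\Q^k$ with the Zariski topology, and irreducible sets are nonempty. The \emph{dimension} of an irreducible closed set $W$ is the transcendence degree of $\Q[x_1,\dots,x_k]/I(W)$, where $I(W)$ is the ideal of polynomials vanishing on $W$. A proper irreducible closed subset of $W$ has smaller dimension. The closure of a polynomial image of $W$ is irreducible and has dimension at most $\dim W$.

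\begin{lemma}\label{lem:delay}
Let $\bu$ be a nonzero polyrec sequence over $\Q$ whose map $f\colon\Q^k\to\Q^k$ has a circuit of size at most $s$. Suppose that $\nu(k,\cdot)$ takes finite values, and define
\[
a_0=0,\qquad a_{i+1}=a_i+\nu\bigl(k,s(a_i+1)\bigr).
\]
Then the delay of $\bu$ is less than $a_{k+1}$.
\end{lemma}

\begin{proof}
For an irreducible closed set $W$, let $W^{(j)}$ be the closure of $f^j(W)$. Let $\delta(W)$ be the least $n$ such that the first coordinate of $f^n$ does not vanish identically on $W$, or $\infty$ if there is none. Then
\begin{equation}\label{eq:shift}
\delta(W^{(j)})=\delta(W)-j\qquad\text{for }j\leq\delta(W).
\end{equation}
We prove the following by induction on $i\leq k+1$:
\begin{equation}\label{eq:claim}
a_i\leq\delta(W)<\infty\quad\Longrightarrow\quad\dim W^{(a_i)}\leq k-i .
\end{equation}
For $i=k+1$ this says that no such $W$ exists. Applied to the initial point of $\bu$, it proves the lemma.

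The case $i=0$ is trivial. Assume~\eqref{eq:claim} for some $i\leq k$, and write $a=a_i$ and $b=a_{i+1}-a_i$. Let $Y\subseteq\Q^k$ be the set on which the first coordinates of $f^0,\dots,f^{a-1}$ all vanish. It is defined by a circuit of size at most $s(a+1)$, so it has at most $b$ components.

Suppose for contradiction that $a+b\leq\delta(W)<\infty$ and $\dim W^{(a+b)}\geq k-i$. For $j=0,\dots,b$, the set $W^{(j)}$ lies in $Y$ by~\eqref{eq:shift}. Choose a component $U_j$ of $Y$ containing it. We have $a\leq\delta(U_j)\leq\delta(W^{(j)})<\infty$, so $\dim U_j^{(a)}\leq k-i$ by induction. But $U_j^{(a)}$ contains $W^{(a+j)}$, whose dimension is at least $k-i$. Hence
\[
U_j^{(a)}=W^{(a+j)}\qquad(0\leq j\leq b).
\]
By~\eqref{eq:shift}, the $b+1$ sets on the right have different values of $\delta$. So $U_0,\dots,U_b$ are distinct components of $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
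A map with dimension $k\leq N$ and degree at most $N$ has a circuit of size at most $s$, where $s\geq4$ is elementary in $N$. We may assume that $e=e(k)\geq1$. With $a_i$ as in Lemma~\ref{lem:delay}, put $t_i=\log(s(a_i+1))\geq2$. Then
\[
2^{t_{i+1}}\leq2^{t_i}+s\,2^{t_i^e}\leq2^{t_i+1+t_i^e},
\]
so $t_{i+1}\leq3t_i^e\leq t_i^{e+2}$. The delay is therefore less than $2^{(\log s)^{(e+2)^{k+1}}}$, which is elementary in $N$.
\end{proof}

\section{Conclusion}

The complexity of zeroness over $\Q$ is tied in both directions to the number of rational zeros of small circuits. A uniform way of producing very many zeros makes the problem $\cls{TOWER}$-hard, while a quasi-polynomial bound on the number of components makes it elementary.

Any proof of Conjecture~\ref{conj} will establish the circuit lower bounds of Corollary~\ref{cor:lower} and the torsion bound of Theorem~\ref{thm:torsion}. So will any translation of polyrec systems into single rational recurrences of elementary depth. Since our systems have dimension linear in the height of the tower, even the delay bound $\tower(o(k))$ for systems of dimension $k$ and degree $3$ has both consequences. It would be interesting to know whether the hypothesis of Theorem~\ref{thm:converse} can be replaced by its univariate case.

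\end{document}
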